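# Quantum Electrodynamics at Large Distances: Removal of the Exceptional Points and Extension to General Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

The large-distance behaviour of a charged-particle process is governed by the singularities of graphs dressed with soft photons. For the triangle graph, Kawai and Stapp showed that after a pole decomposition the contours can be distorted away from all photon and residue singularities, except at certain points of the Landau surface. We show that such points do occur for their choice of $i0$ signs, and that another choice removes all of them. The resulting theorem holds for any graph of massive lines, with self-energy parts allowed. It requires only that the spacetime diagram not intersect itself, and that no chain of light signals relayed by its lines join two of its vertices. It yields a complete large-distance expansion in powers and logarithms, and this expansion fails when such a chain exists. The triangle has no such chain. For it the results hold at every interior point of the Landau surface, in a single region of momenta for all numbers of photons.

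## 1. Introduction

A charged particle that travels a macroscopic distance remains coupled to photons of arbitrarily long wavelength. To derive its classical behaviour one must therefore control Feynman integrals near points where many photon momenta vanish, at different rates. The ordinary Landau–Nakanishi equations$^{5}$ give little information at such points.

Kawai and Stapp$^{1-4}$ attacked this problem for a triangle of charged lines dressed with soft photons. They wrote the photon momenta in nested radial and angular variables, and expanded the propagators on each side of the triangle into poles times residues. Their estimates rest on the theorem of ref. 2: in each term, the angular contours can be moved off the singularities of the photon propagators and residue factors. That theorem has four restrictions:

1. The underlying graph is the triangle.
2. Self-energy parts are excluded.
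3. Certain submanifolds of the Landau surface, associated with zig-zag paths of photons, must be avoided.
4. The photon momenta must lie below a sufficiently small bound.

Both the submanifolds and the bound depend on the dressed graph. Our aim is to remove these restrictions and to identify the obstruction that remains.

The first problem is the exceptional set. Sharpening the argument of ref. 2 cannot remove it: Section 7 exhibits a three-photon term whose contour is pinched. However, the zig-zag path responsible is reflected from the prolongation of a side, where there is no particle. The poles of the residue factors cancel in the sum over terms, so their $i0$ signs are at our disposal. We choose them separately near each point of the integration region, and differently for different groups of terms, while keeping the decomposition exact. Only paths reflected from the lines themselves then matter. We call these paths *relays*.

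The second problem is the size of the photon momenta. We deal with it by letting the lines of the spacetime diagram be broken by recoil. For the triangle the absence of relays is a causal property, which survives this breaking.

The nested variables, the pole decomposition, the notion of a separable term, the use of a theorem of the alternative, and the tracing of photon paths are all taken from ref. 2. The spacetime reading of the Landau equations is due to Coleman and Norton$^{5}$, and their equivalence to a pinch has been proved in general by Collins$^{6}$. Fixing signs by a generic direction parallels the polytope decomposition of Lawrence and Varchenko$^{7}$. A recent discussion of Landau exponents with massless lines$^{8}$ assumes that the remaining integrations do not alter the strength of the singularity; here those integrations are controlled.

We work graph by graph, with smooth cutoffs, and our expansions are asymptotic. We do not treat the additional poles and non-meromorphic parts generated by the "quantum" coupling of ref. 1.

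## 2. Notation

Let $G$ be a connected graph with $I$ lines and $L$ loops. Line $s$ has mass $m_s>0$ and runs from vertex $s^-$ to vertex $s^+$. A *configuration* $x$ places each vertex $v$ at a spacetime point $x_v$. When all the vectors $d_s=x_{s^+}-x_{s^-}$ are future timelike we put

$$p_s(x)=m_sd_s/\sqrt{d_s^2},\qquad S(x)=\sum_s m_s\sqrt{d_s^2}.\tag{1}$$

The external momenta $q=\nabla S(x)$ make up the positive-$\alpha$ Landau surface of $G$. We call $x$ *simple* if, up to translation, its multiples are the only configurations whose lines are all parallel to those of $x$.

A dressed graph $g$ has $n$ directed photon lines, each end of which is attached to a vertex or a line of $G$. The ends on line $s$ divide it into segments $j$, with

$$\Sigma_{sj}=p_s+K_{sj},\qquad D_{sj}=\Sigma_{sj}^2-m_s^2 .$$

Here $K_{sj}$ is the sum of $+k_\ell$ over the heads, and $-k_\ell$ over the tails, that precede the segment. Self-energy parts make some of the linear forms $K_{sj}$ on a line coincide. Let $\tau$ be the number of segments minus the number of distinct forms, summed over the lines.

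Fix open convex cones $\mathcal P_s$ inside the forward light cone, and an open set $\mathcal X$ of configurations with $d_s\in\mathcal P_s$. Let $\mathcal N(p,k)$ be smooth, with compact support in the region where $\Sigma_{sj}\in\mathcal P_s$ for all $s,j$. It contains the polynomial numerators and the cutoff. The coordinate-space function of $g$ is

$$W_g(x)=\int \mathcal N e^{i\Phi}\prod_\ell\frac{d^4k_\ell}{k_\ell^2+i0}\prod_s\Big(d^4p_s\prod_j\frac1{D_{sj}+i0}\Big),\qquad \Phi=-\sum_v q_v\cdot x_v,\tag{2}$$

where $q_v$ is the momentum that the internal lines bring into $v$. By Appendix A the $p$ integrations give a smooth function of $k$, so (2) is well defined. Its Fourier transform, with one vertex held fixed, is the momentum-space function $F_g(q)$.

A *drawing* of $G$ places the vertices at some $x\in\mathcal X$ and draws each line $s$ as a broken line whose pieces lie in $\mathcal P_s$. It is *embedded* if distinct vertices occupy distinct points, no line meets a vertex other than its own ends, and two lines meet only at common vertices. A *relay* of $h\ge1$ steps is a sequence of points $z_0,\dots,z_h$ of the drawing such that $z_0$ and $z_h$ are vertices and each $z_i-z_{i-1}$ is a nonzero future null vector. Our hypothesis is:

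**(H$_n$)** *Every drawing is embedded and has no relay of at most $n$ steps.*

To introduce radial variables, choose $\chi\in C_c^\infty(\mathbb R^4\setminus\{0\})$ with $\int_0^\infty\chi(k/\rho)\,d\rho/\rho=1$. With $k=\rho\Omega$,

$$\frac{d^4k}{k^2+i0}=\int_0^\infty\rho\,d\rho\,\frac{\chi(\Omega)\,d^4\Omega}{\Omega^2+i0}.\tag{3}$$

Divide the $\rho$ integrations into sectors according to their order. In each sector relabel the photons so that

$$k_\ell=\rho_\ell\Omega_\ell,\qquad\rho_\ell=r_1\cdots r_\ell,\qquad 0\le r_1\le\delta,\qquad 0\le r_\ell\le1\quad(\ell>1).\tag{4}$$

The number $\delta$ is taken large enough to cover the support of $\mathcal N$. Since $\Omega_\ell$ ranges over a shell rather than a sphere, it can be displaced freely. The $r_\ell$ always stay real.

For the pole decomposition, count segments with the same form $K_{sj}$ once, with multiplicity $\mu_j$. For a set $Y$ of segments of line $s$ put

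$$R_{s,Y}=-\sum_{i\in Y}\ \mathop{\rm Res}_{u=-D_{si}}\ \frac1u\prod_j(u+D_{sj})^{-\mu_j}.\tag{5}$$

This is additive in $Y$, and equals $\prod_jD_{sj}^{-\mu_j}$ when $Y$ contains every segment. It is a contour integral around the points $-D_{si}$, $i\in Y$, so it is regular where two of these coincide. Hence *its only denominators are $D_{si}$ and $D_{sj}-D_{si}$, with $i\in Y$ and $j\notin Y$.* For $Y=\{i\}$ it is a linear combination of products

$$D_{si}^{-\nu}\prod_{j\ne i}(D_{sj}-D_{si})^{-\mu_j-n_j},\qquad \nu\ge1,\quad n_j\ge0,\quad \nu+\sum_j n_j=\mu_i.\tag{6}$$

We call $i$ the *star* segment. If $\ell$ is the first photon occurring in $K_{sj}-K_{si}$, then $D_{sj}-D_{si}=\rho_\ell f$, where the *residue factor* $f$ is a polynomial in $(p,r,\Omega)$. We shall also use (5) with the product restricted to a subset of the segments.

Let $\mathbf j=(j_s)$ be a choice of one star on each line, and put $P_s=\Sigma_{sj_s}$. Move each photon end on line $s$ to $s^-$ or $s^+$, according as it precedes or follows the star. Let $y_\ell(\mathbf j)$ be the resulting vector from the tail of photon $\ell$ to its head. Then

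$$\Phi=-\sum_sP_s\cdot d_s+\Lambda_{\mathbf j}(k),\qquad\Lambda_{\mathbf j}=-\sum_\ell y_\ell(\mathbf j)\cdot k_\ell.\tag{7}$$

The choice is *separable* if $\Lambda_{\mathbf j}\equiv0$. Otherwise let $b$ be the first photon with $y_b(\mathbf j)\neq0$, and write $\Lambda_{\mathbf j}=\rho_b\psi$, with $\psi$ a polynomial.

A displacement of the integration variables *raises* a function at a point if the directional derivative there is strictly positive. Multiplied by $i$, it carries the function into the upper half-plane. As in ref. 2, this is what we mean by distorting a contour. We use Gordan's theorem$^{9}$: finitely many functions can be raised simultaneously if and only if no combination of their gradients, with nonnegative coefficients not all zero, vanishes.

Two kinds of terms will occur.

- A *regular term* is a product of factors $(f+i0)^{-1}$, with each $f$ a polynomial in $(p,r,\Omega)$, such that one displacement of $(p,\Omega)$ raises $\Phi$ and every vanishing $f$.
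- A *pole term* is a product of the factors $(\Omega_\ell^2+i0)^{-1}$ and one expression (6) for each line. The star denominators carry $+i0$, and each residue factor is read as $f+i0\,\sigma$ for some sign $\sigma$. The term is *unpinched* if one displacement of $\Omega$, at fixed $P$ and $r$, raises every vanishing $\Omega_\ell^2$, every vanishing $\sigma f$ and, in the nonseparable case, $\psi$.

**Theorem 1.** *Assume* (H$_n$). *Let $\zeta=(x,p,r,\Omega)$ be any point with $x\in\mathcal X$, all $\Sigma_{sj}\in\mathcal P_s$ and all $\Omega_\ell\ne0$. Near $\zeta$, for positive $r$, the product $\prod(\Omega_\ell^2+i0)^{-1}\prod(D_{sj}+i0)^{-1}$ is a finite sum of regular terms and unpinched pole terms, with coefficients smooth near $\zeta$. If $r_1=0$ and $p=p(x)$, there are no regular terms and the sum is the whole pole decomposition.*

**Theorem 2.** *Assume* (H$_n$). *There are smooth functions $c_{MN}$ on $\mathcal X$ such that, as $\lambda\to\infty$,*

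$$e^{i\lambda S(x)}\,W_g(\lambda x)\sim\lambda^{\tau-3I/2}\sum_{M\ge0}\ \sum_{N=0}^n c_{MN}(x)\,\lambda^{-M}\log^N\lambda.\tag{8}$$

*The expansion holds locally uniformly in $x$, with all $x$ derivatives.*

**Theorem 3.** (a) *For the triangle,* (H$_n$) *holds for every $n$ whenever the three cones $\mathcal P_s$ are pairwise disjoint.*

(b) *For any $G$, suppose the straight drawing at $\bar x$ is embedded and has no relay of at most $n$ steps. Then* (H$_n$) *holds for sufficiently small $\mathcal X\ni\bar x$ and $\mathcal P_s\ni d_s(\bar x)$.*

(c) *Suppose that drawing is embedded but has such a relay. Then, however small $\mathcal X$ and $\mathcal P_s$ are, the conclusion of Theorem 2 fails for some $\mathcal N$ and some $g$ with at most $n$ photons. Hence so does that of Theorem 1.*

## 3. Landau Diagrams

A *Landau diagram* is a drawing in which each line is divided, in order, into pieces corresponding to its segments. Pieces of zero length are allowed, and the other segments are called *long*. Each photon end then has a position, and $y_\ell$ denotes the vector from tail to head. For a set $B$ of photons, $K^B_{sj}$ and $\Lambda^B_{\mathbf j}$ denote the parts of these forms that involve $B$.

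**Lemma 1.** *Assume* (H$_n$). *Consider a Landau diagram and nonzero vectors $\hat k_\ell$, $\ell\in B$, such that:*

(i) *$y_\ell=2\beta_\ell\hat k_\ell$, with $\beta_\ell\ge0$ and $\beta_\ell\hat k_\ell^2=0$;*

(ii) *for any two long segments $i,j$ of a line, $(K^B_{sj}-K^B_{si})(\hat k)$ is orthogonal to some timelike vector.*

*Then all long segments of a line have the same form $K^B_{sj}$, and $\Lambda^B_{\mathbf j}\equiv0$ for every choice $\mathbf j$ of long segments.*

*Proof.* Consider only the photons in $B$. Suppose one of nonzero length ends at a point $z$ that is not a vertex. This point lies on exactly one line, between two long segments. The vector in (ii) for these segments is the total momentum brought into the line at $z$.

Photons of zero length cancel from this sum. Each remaining photon contributes a future null vector if its other end is earlier than $z$, and a past null vector if its other end is later. A nonempty sum of future null vectors, or of past null vectors, is not orthogonal to any timelike vector. So both kinds occur at $z$.

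A photon of nonzero length can therefore be continued, forward and backward in time, until vertices are reached. No photon is used twice, so this gives a relay of at most $n$ steps, contrary to (H$_n$). Hence every $y_\ell$ vanishes.

Since the drawing is embedded, each photon now has both ends at one vertex, or both ends on one line with no long segment between them. In either case it contributes equally to all long segments of a line, and every choice of long stars sends its two ends to the same vertex. ∎

## 4. Photons with $\rho_\ell\neq0$

Fix the point $\zeta$. Let $B_0$ be the set, possibly empty, of photons with $\rho_\ell\ne0$ at $\zeta$. Let $Z_s$ be the set of segments of line $s$ with $D_{sj}=0$ at $\zeta$. The other $D_{sj}$ go into the smooth coefficients, and (5) is applied to $Z_s$ only.

At $\zeta$ only the photons of $B_0$ contribute to $\Sigma_{sj}$. For $i,j\in Z_s$, the vector $\Sigma_{sj}-\Sigma_{si}$ is orthogonal to the timelike vector $\Sigma_{sj}+\Sigma_{si}$. Thus condition (ii) holds for $B_0$ whenever the long segments lie in the sets $Z_s$.

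**Lemma 2.** *Either the whole product is a regular term, or there is a choice $\mathbf j^0$ with $\Sigma_{sj_s^0}=p_s(x)$ at $\zeta$ and $\Lambda^{B_0}_{\mathbf j^0}\equiv0$.*

*Proof.* Each $\Omega_\ell^2$ with $\rho_\ell=0$ can be raised without affecting anything else at $\zeta$. If the product is not regular, Gordan's theorem therefore gives nonnegative multipliers, not all zero, for which

$$\beta\,\Phi+\sum_s\sum_{j\in Z_s}\beta_{sj}D_{sj}+\sum_{\ell\in B_0}\beta_\ell k_\ell^2$$

is stationary in $p$ and in the $k_\ell$, $\ell\in B_0$, with $\beta_\ell k_\ell^2=0$. The $p_s$ equation is $\beta d_s=2\sum_j\beta_{sj}\Sigma_{sj}$. If $\beta=0$, then all $\beta_{sj}$ vanish, and hence so do all $\beta_\ell$. So we may take $\beta=1$.

Draw segment $j$ as the vector $2\beta_{sj}\Sigma_{sj}$. This is a Landau diagram, and the $k_\ell$ equation reads $y_\ell=2\beta_\ell k_\ell$. By Lemma 1 the long segments of line $s$ have a common momentum, which must be $p_s(x)$. Any choice of long segments serves as $\mathbf j^0$. ∎

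Suppose from now on that such a $\mathbf j^0$ exists. Let $A_s\subset Z_s$ consist of the segments with the same form $K^{B_0}_{sj}$ as $j_s^0$, and put $A'_s=Z_s\setminus A_s$. Take $p_s+K^{B_0}_{sj_s^0}$ as the new variable $p_s$. Its value at $\zeta$ is $p_s(x)$. Neither $\Phi$ nor the $D_{sj}$ with $j\in A_s$ now depends on the photons of $B_0$.

**Lemma 3.** *Some displacement of the photons of $B_0$, at fixed $p$, raises all their vanishing $k_\ell^2$ and all $D_{sj}$ with $j\in A_s'$.*

*Proof.* Otherwise there are multipliers $\beta_\ell$ and $\beta_{sj}$, $j\in A'_s$, as in Gordan's theorem. Some $\beta_{sj}$ is nonzero, because $k_\ell\neq0$. Scale all the multipliers to be small. Draw each $j\in A'_s$ as $2\beta_{sj}\Sigma_{sj}$, draw $j_s^0$ as $d_s-2\sum_j\beta_{sj}\Sigma_{sj}\in\mathcal P_s$, and contract the other segments.

The $k_\ell$ equation reads $y_\ell-y_\ell(\mathbf j^0)=2\beta_\ell k_\ell$, and $y_\ell(\mathbf j^0)=0$. Lemma 1 then puts every long segment in $A_s$, a contradiction. ∎

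Let $\xi$ be the following displacement. On $B_0$ it is given by Lemma 3. On the other photons it is any displacement raising their vanishing $\Omega_\ell^2$. On $p_s$ it is $\eta\,p_s(x)$, with $\eta>0$ small.

This $\xi$ raises every $D_{sj}$ with $j\in Z_s$, so it defines the Feynman boundary value. It also raises $D_{sj}-D_{si}$ for $j\in A'_s$, $i\in A_s$. We write $[R]_\xi$ for the boundary value of a rational function $R$ in the direction $\xi$ (Appendix A).

Write the factor of each line as $R_{s,A_s}+R_{s,A'_s}$ and multiply out. Consider a product that contains $R_{s,A_s'}$ for some $s$. That factor has no denominator $D_{si}$ with $i\in A_s$. We may therefore change the $p_s$ component of $\xi$ to $-\eta'p_s(x)$, with $\eta\ll\eta'\ll1$, without changing the boundary value. By (7), $\Phi$ is then raised, so the product is regular.

There remains

$$[R_A]_\xi,\qquad A=\prod_sA_s,$$

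where for any product set $Y$ we put $R_Y=\prod_\ell(\Omega_\ell^2)^{-1}\prod_sR_{s,Y_s}$. If $r_1=0$ and $p=p(x)$, then $A_s$ contains every segment, and this is the entire integrand.

## 5. Photons with $\rho_\ell=0$

Divide the remaining photons into consecutive blocks $B_1,B_2,\dots$, beginning a new block at each index $\ell$ for which $r_\ell=0$ at $\zeta$. For $\ell$ in the block $B$ that begins at $\ell_0$, put

$$\hat\rho_\ell=r_{\ell_0+1}\cdots r_\ell>0,\qquad\hat k_\ell=\hat\rho_\ell\Omega_\ell\neq0,\qquad E^B_{sj}=p_s(x)\cdot K^B_{sj}(\hat k).$$

Let $i,j\in A_s$, and let the first photon $\ell$ in $K_{sj}-K_{si}$ belong to $B$. With $r$ at its value at $\zeta$, the corresponding residue factor is

$$f=2p_s\cdot(K^B_{sj}-K^B_{si})(\hat k)/\hat\rho_\ell.\tag{9}$$

Thus it vanishes at $\zeta$ exactly when $E^B_{sj}=E^B_{si}$.

For each block $B$, partition $A$ into *cells*: two star choices lie in the same cell if their energies $E^B_{sj_s}$ agree on every line.

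**Lemma 4.** *For each cell $C$ there is a displacement $\kappa$ of the $\hat k_\ell$, $\ell\in B$, that raises every vanishing $\hat k_\ell^2$ and every nonzero form $\Lambda^B_{\mathbf j}$ with $\mathbf j\in C$.*

*Proof.* Otherwise there are nonnegative multipliers $\beta_\ell$ and $\theta_{\mathbf j}$, not all zero, with

$$\sum_{\mathbf j}\theta_{\mathbf j}\,y_\ell(\mathbf j)=2\beta_\ell\hat k_\ell,\qquad\beta_\ell\hat k_\ell^2=0\qquad(\ell\in B).$$

The sum runs over the $\mathbf j\in C$ with $\Lambda^B_{\mathbf j}\not\equiv0$. Since $\hat k_\ell\ne0$, we may normalize $\sum\theta_{\mathbf j}=1$.

Draw line $s$ straight, giving segment $i$ the piece $d_s\sum_{\mathbf j:\,j_s=i}\theta_{\mathbf j}$. Each photon end then lies at the $\theta$-average of the vertices to which the choices $\mathbf j$ send it. Hence (i) holds. Condition (ii) holds because the long segments of a line have equal energies.

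If $\theta_{\mathbf j}>0$, all the segments of $\mathbf j$ are long. Lemma 1 then gives $\Lambda^B_{\mathbf j}\equiv0$, a contradiction. ∎

The conditions of Lemma 4 are open. We may therefore also require $\kappa$ to be *generic*, meaning that $p_s(x)\cdot(K^B_{sj}-K^B_{si})(\kappa)\neq0$ whenever the two forms differ. Fix one such $\kappa$ for each block and each cell.

For $\mathbf j\in A$, define a displacement $\omega(\mathbf j)$ of $\Omega$. On $B_0$ it agrees with $\xi$. On each later block it is $\kappa_\ell/\hat\rho_\ell$, where $\kappa$ belongs to the cell containing $\mathbf j$. Our sign rule is

$$\sigma=\operatorname{sign}\,\partial_{\omega(\mathbf j)}f\quad\text{at }\zeta.\tag{10}$$

Derivatives at fixed $P$ and at fixed $p$ agree at $\zeta$, since $P-p$ involves only photons with $\rho_\ell=0$.

With these signs every pole term is unpinched. Indeed, $\omega(\mathbf j)$ raises the vanishing $\Omega_\ell^2$ and $\sigma f$ by construction. By (7), $\Lambda_{\mathbf j}^{B_0}=\Lambda_{\mathbf j^0}^{B_0}\equiv0$. So in the nonseparable case $b$ lies in a later block $B$. There $\psi=\Lambda^B_{\mathbf j}(\hat k)/\hat\rho_b$, which is raised by Lemma 4.

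It remains to show that these terms add up to $[R_A]_\xi$. This needs proof, since different terms use different directions.

Take the components of $\xi$ in the later blocks to be generic. Let $\xi_t(\mathbf j)$ be obtained from $\xi$ by substituting the components of $\omega(\mathbf j)$ in $B_1,\dots,B_t$. The $p$ component of $\xi$ does not affect the derivative of a vanishing factor (9), which is linear in $p_s$. Consider

$$\sum_{\mathbf j\in A}\,[R_{\mathbf j}]_{\xi_t(\mathbf j)}.\tag{11}$$

For $t=0$ this is $[R_A]_\xi$. For the last value of $t$ it is the sum defined by (10).

To compare $t-1$ with $t$, group together the choices $\mathbf j$ that have, on every line, the same forms $K^{B_1}_{sj_s},\dots,K^{B_{t-1}}_{sj_s}$ and the same energy $E^{B_t}_{sj_s}$. Each group is a product set $Y$ on which $\xi_{t-1}$ and $\xi_t$ are both constant. Its two contributions are therefore $[R_Y]_{\xi_{t-1}}$ and $[R_Y]_{\xi_t}$.

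By the remark after (5), each residue factor surviving in $R_Y$ joins some $i\in Y_s$ to some $j\notin Y_s$. There are two possibilities:

- $K_{sj}-K_{si}$ involves a block earlier than $B_t$. Then the two displacements give the factor the same sign.
- It does not, and the energies $E^{B_t}$ differ. Then, by (9), the factor does not vanish near $\zeta$.

Both displacements raise the vanishing $\Omega_\ell^2$ and $D_{sj}$. Hence the two boundary values are equal, and (11) is independent of $t$. Only finitely many strict inequalities have been used, and all persist in a neighbourhood of $\zeta$. This proves Theorem 1. ∎

The theorem of ref. 2 is stated at fixed external momenta. That form follows.

**Corollary 1.** *Assume* (H$_n$), *and let $\bar x\in\mathcal X$ be simple. Take $q$ near $\nabla S(\bar x)$, $p$ near $p(\bar x)$, and $r_1$ small. In each pole term the contours can be distorted, at fixed real $q$ and $r$, away from all photon and residue singularities. In a separable term the star denominators are unchanged. In a nonseparable term each acquires a positive imaginary part of order $\rho_b$.*

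*Proof.* Finitely many neighbourhoods from Theorem 1 cover the points with $x=\bar x$, $p=p(\bar x)$ and $r_1=0$. Route each photon with $y_\ell(\mathbf j)\ne0$ back through the star lines. In the separable case $P$ is then independent of $\Omega$.

Otherwise $\omega$ changes $P$ by $O(\rho_b)$. By (7), at fixed $q$ it changes $\sum_sd_s\cdot P_s$ by $\rho_b\,\partial_\omega\psi>0$. Because $\bar x$ is simple, displacements of the loop momenta of $G$ can change the numbers $d_s\cdot P_s$ in any way that preserves their sum.

Add a loop displacement of order $\rho_b$ that shares the increase equally among the lines. Since $P_s$ is nearly parallel to $d_s$, each $P_s^2$ is raised. The derivatives of the residue factors change by only $O(\rho_b)$. ∎

## 6. Nature of the Singularity

We now prove Theorem 2. For $x$ near a fixed configuration, cover the compact integration region in $(p,r,\Omega)$ by finitely many neighbourhoods from Theorem 1, and take a smooth partition of unity. Replacing $x$ by $\lambda x$ multiplies $\Phi$ by $\lambda$. By Appendix A the regular terms are $O(\lambda^{-\infty})$, uniformly in $r$.

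Individual pole terms may diverge at $r_\ell=0$, so we insert the factor $\rho_n^\epsilon$. The undecomposed integral over $(p,\Omega)$ is bounded in $r$. The total is therefore holomorphic for $\operatorname{Re}\epsilon>-1$. Its value at $\epsilon=0$ is the sum of the constant Laurent coefficients of the separate terms, continued from large $\operatorname{Re}\epsilon$.

By (7), a pole term contributes

$$\int\prod_s\frac{e^{-i\lambda P_s\cdot d_s}\,d^4P_s}{(P_s^2-m_s^2+i0)^{\nu_s}}\int\mathcal A(x,P,r,\lambda\rho_b)\prod_\ell r_\ell^{e_\ell+\epsilon-1}dr_\ell,\tag{12}$$

where the $e_\ell$ are integers and $\mathcal A$ is the integral over $\Omega$. Since the term is unpinched, Appendix A shows that $\mathcal A$ is smooth. It is rapidly decreasing in its last argument, with all derivatives. In a separable term that argument is absent.

To bound $e_\ell$, consider the segments of line $s$ whose forms differ from that of the star only in the photons $\ell,\dots,n$. Let there be $m$ of them, counted with multiplicity. By (6), at most $m-\nu_s$ of the differences $D_{sj}-D_{sj_s}$ in the denominator contain the factor $r_\ell$. Between two consecutive segments of this set lies an end of one of the photons $\ell,\dots,n$, unless their forms coincide.

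Summing over lines, the number of factors $r_\ell$ in the denominator is at most $2(n-\ell+1)+\tau-\sum_s(\nu_s-1)$. The measure (3) supplies $r_\ell^{2(n-\ell+1)}dr_\ell/r_\ell$. Hence

$$e_\ell\ge e:=\sum_s(\nu_s-1)-\tau,\qquad\text{and also}\quad e\le0.\tag{13}$$

By Appendix B, the radial integral has an expansion in $\lambda^{-M}\log^N\lambda$, with $M\ge e$ and $N\le n$. Its coefficients and remainders are smooth in $(x,P)$. For a separable term it is independent of $\lambda$.

Finally, represent each star denominator by a Schwinger integral. The phase $\beta(P_s^2-m_s^2)-P_s\cdot d_s$ has one stationary point with $P_s$ in the forward cone, and it is nondegenerate in the five variables $(\beta,P_s)$. By stationary phase$^{10}$, line $s$ supplies the factor $e^{-i\lambda m_s\sqrt{d_s^2}}\,\lambda^{\nu_s-5/2}$ times a series in $1/\lambda$.

The leading power in (12) is thus at most $\sum_s(\nu_s-5/2)-e=\tau-3I/2$. The $P$ integrations, and any fixed number of $x$ derivatives, cost the remainders only a fixed power of $\lambda$. This proves (8). ∎

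**Corollary 2.** *Assume* (H$_n$), *and suppose that $\tau=0$ and that $\mathcal N$ vanishes whenever any $k_\ell$ does. Then*

$$W_g(\lambda x)=e^{-i\lambda S(x)}\lambda^{-3I/2}\big(c_{00}(x)+O(\lambda^{-1})\big),$$

*and only separable terms contribute to $c_{00}$.*

*Proof.* Now $\mathcal N$ is divisible by $\prod\rho_\ell$, so $e_\ell\ge n-\ell+1$. All radial integrals converge at $\epsilon=0$, and at most one $e_\ell$ equals 1. By the last statement of Appendix B, each nonseparable radial integral is $O(\lambda^{-1})$. ∎

**Corollary 3.** *Assume* (H$_n$), *and let $\bar x\in\mathcal X$ be simple. Suppose $\mathcal X$ contains every configuration with all $d_s\in\mathcal P_s\cup\{0\}$, other than those with all $d_s=0$. Then near $\bar q=\nabla S(\bar x)$, modulo smooth functions,*

$$F_g(q)\sim\sum_{M\ge0}\sum_N\tilde c_{MN}(q)\,(\varphi+i0)^{\gamma-\tau+M}\log^N(\varphi+i0),\qquad\gamma=\tfrac12(4L-I-1).\tag{14}$$

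*Here $\varphi=0$ is the Landau surface and the $\tilde c_{MN}$ are smooth. We have $N\le n$, or $N\le n+1$ when the exponent is a nonnegative integer.*

For simple $\bar x$, the extra condition on $\mathcal X$ is met by narrowing the cones and taking all $x$ with $d_s\in\mathcal P_s$. By compactness, these configurations approach the ray of $\bar x$.

*Proof.* On the support of $\mathcal N$, the momenta $\Sigma_{sj}$ generate closed convex cones $\mathcal Q_s\subset\mathcal P_s\cup\{0\}$. If some $d_s\notin\mathcal Q_s$, a separating hyperplane gives a displacement of $p_s$ that raises $\Phi$ and all the $D_{sj}$ of that line. So $W_g$ decreases rapidly near such directions. The other directions lie in the convex cone $\mathcal X$, where (8) applies.

On $\mathcal X$ the function $S$ is concave. Its Hessian vanishes only on variations that keep every line parallel to itself, hence at $\bar x$ only along $\bar x$. So $\nabla S=\bar q$ only on the ray of $\bar x$, and all other directions contribute a function smooth near $\bar q$.

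Near that ray put $x=\lambda\hat x$, and apply stationary phase in the $4(I-L)-1$ angular variables. The critical value of $q\cdot\hat x-S(\hat x)$ is a defining function $\varphi(q)$ of the Landau surface. There remain the integrals

$$\int_1^\infty e^{i\lambda\varphi}\lambda^{-1-(\gamma-\tau+M)}\log^N\lambda\;d\lambda,$$

whose singular parts are the terms of (14). ∎

## 7. The Triangle Graph

Label the triangle as in ref. 2. Side 1 joins $v_2$ to $v_1$, side 3 joins $v_1$ to $v_3$, and side 2 joins $v_2$ to $v_3$, all toward the future.

*Proof of Theorem 3(a).* Sides 1 and 2 leave $v_2$ in disjoint convex cones, and sides 2 and 3 reach $v_3$ in disjoint convex cones. Sides 1 and 3 are separated in time by $v_1$. So every drawing is embedded.

Every other point of the drawing is in the timelike future of $v_2$, and every point other than $v_3$ is in the timelike past of $v_3$. Hence a relay can neither begin nor end at $v_2$ or $v_3$. It would have to begin and end at $v_1$, which is impossible because time increases along it. ∎

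At any interior point of the Landau surface the three momenta are pairwise nonparallel. Disjoint cones therefore exist, and the configuration is simple. Take for $\mathcal X$ all configurations with $d_s\in\mathcal P_s$. The extra condition of Corollary 3 follows from $d_2=d_1+d_3$.

Thus Theorems 1 and 2 and the corollaries hold *at every interior point, for every $g$*. The cones need not be narrow and do not depend on $g$. Only the reformulation in Corollary 1 asks for small $r_1$. For $\tau=0$, the singularity (14) is a series in $\varphi^M\log^N\varphi$ with $M\ge0$ and $N\le n+1$.

We next show that the change of signs was necessary. Take unit masses, and use null coordinates $(u,w)$ in the plane of the triangle, so that the square of a vector is $uw$. Put

$$v_2=(0,0),\qquad v_1=(2,3),\qquad v_3=(4,4),\qquad z_1=(0,2),\qquad z_2=(2,2).$$

The path $v_2,z_1,z_2,v_1$ has null steps. The point $z_2$ is on side 2, but $z_1$ is on the backward prolongation of side 3. So this path is not a relay.

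Join sides 2 and 3 by three photons $a,b,c$. Moving toward $v_3$, let their ends occur in the order $a,b,c$ on side 2 and $c,a,b$ on side 3. Put the star on the second segment of each of these sides. The rule of ref. 2 routes all three photons through $v_3$. In every sector, and on both sides, it therefore gives $+i0$ to the last denominator minus the starred one.

Take the star momenta to be $(1,1)$ on side 2 and $(\sqrt2,1/\sqrt2)$ on side 3. Let $a,b,c$ run along the three null steps, with $k_b=(\eta,0)$ and $\eta>0$ small. Choose the positive magnitudes of $k_a$ and $k_c$ so that the last segments are on shell. Their momenta are then

$$\Big(1+\eta,\ \frac1{1+\eta}\Big),\qquad\Big(\sqrt2-\eta,\ \frac1{\sqrt2-\eta}\Big).$$

Draw the starred segments from $v_2$ to $z_2$ and from $v_1$ to $z_1$. Draw the last segments from $z_2$ and $z_1$, along their momenta, to their intersection, which tends to $v_3$. Contract the other segments of these two sides, and leave side 1 on shell and unchanged.

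This diagram solves the Landau equations of the pole term. Up to a common factor, the multiplier of a residue denominator is the ratio of its piece to its momentum. The multiplier of a star denominator is the sum of these ratios along the side. As $\eta\to0$ the two multipliers tend to $2$ and $4$ on side 2, and to $2\sqrt2$ and $\sqrt2$ on side 3. All are positive.

With the signs of ref. 2, this nonseparable term is therefore pinched at arbitrarily small nonzero photon momenta, at external momenta tending to an interior point of the surface. This point belongs to the set excluded in ref. 2.

## 8. General Graphs; Points with a Relay

*Proof of Theorem 3(b).* Shrink $\mathcal X$ to $\bar x$ and the cones to rays. The drawings converge uniformly to the straight one. Parts with no vertex in common stay apart, and lines with a common vertex leave it in disjoint cones. So the drawings are eventually embedded.

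If relays of at most $n$ steps persisted, a subsequence would converge to a chain of null or zero steps between distinct vertices. Deleting the zero steps would give a relay at $\bar x$. ∎

For part (c) we need the following observation. Let $z_0,\dots,z_h$ be a relay in the straight drawing at $x$. Let $w_0,\dots,w_h$ have the same end points and future causal steps, with each intermediate $w_i$ on the same straight line as $z_i$. By induction no $w_i$ is earlier than $z_i$. If one is later, so are all that follow, including $w_h$. Hence $w=z$.

Let $x^c$ be obtained from $x$ by multiplying all spatial coordinates by $c$. For $c>1$ the straight drawing at $x^c$ carries no causal chain along these lines. Scaled back, such a chain would have to be $z$, whose steps become spacelike when dilated.

In particular, each ray $c\mapsto x^c$ contains at most one configuration with a relay of a given type. By Fubini's theorem, *the configurations with a relay have measure zero.* They do occur, for example in a box whose two intermediate vertices are null separated.

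*Proof of Theorem 3(c).* Take a relay with the least number $h$ of steps. Its intermediate points are not vertices, and consecutive steps are not parallel.

If $h=1$, join the two vertices by a photon, with a cutoff equal to 1 near $k=0$. When their separation $y$ is not null, this multiplies the undressed function by a factor asymptotic to ${\rm const}/(\lambda^2y^2)$. A coefficient in (8) is then unbounded near $\bar x$.

Let $h\ge2$, and take $x=\bar x^c$ with $c$ slightly greater than 1. We first construct a Landau diagram with recoil. Let $w_0,w_h$ be the two end vertices, and let $w_1,\dots,w_{h-1}$ vary in small closed balls about the $z_i$. Draw each line through the $w_i$ that belong to it. Maximize the sum of mass times proper length, subject to every $y_i=w_i-w_{i-1}$ being future causal. Call the maximum $S'$.

Slightly straightening the relay makes all its steps timelike. So admissible $w$ arbitrarily near $z$ exist for $c$ near 1. At $c=1$ the observation above shows that $z$ is the only maximizer. Hence the maximizers tend to $z$ as $c\to1$. For $c>1$ they cannot all lie on the straight lines, so $S'<S(x)$.

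The gradients of the constraints $y_i^2\geq0$ are independent, because consecutive steps are not parallel. The multiplier rule therefore gives vectors $k_i$, nonnegative multiples of $y_i$ with $k_i\cdot y_i=0$, such that momentum is conserved at each $w_i$.

Some line is bent, so some $k_i$ is nonzero. A nonzero null vector is never the difference of two momenta on the same forward mass shell, so all the $k_i$ are nonzero. They tend to zero as $c\to1$, since the bends disappear and consecutive steps are not parallel.

Let $g$ have these $h$ photons, with the head of photon $i$ immediately followed by the tail of photon $i+1$. We have found a point $u_0=(p,k)$ at which the vanishing denominators $f_a$ are those of the photons and of the long segments. At $u_0$,

$$\nabla\Phi+\sum_a\beta_a\nabla f_a=0,\qquad\text{with all }\beta_a>0.$$

The $\nabla f_a$ are linearly independent. A relation among them would displace the $w_i$, with the vertices fixed, keeping every piece and every step parallel to itself. In the limit $c=1$, the displacement of $w_1$ would be parallel both to a timelike line and to $y_1$, hence zero. The same follows in turn for each $w_i$. Independence for $c$ near 1 follows by continuity.

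Use the $f_a$ as part of a coordinate system near $u_0$, so that $\partial\Phi/\partial f_a<0$. Let $\mathcal N$ be a nonnegative bump function at $u_0$ times the nonvanishing denominators. Write

$$(f_a+i0)^{-1}=(f_a-i0)^{-1}-2\pi i\,\delta(f_a).$$

By Appendix A, every term containing a factor $(f_a-i0)^{-1}$ is $O(\lambda^{-\infty})$. Thus

$$W_g(\lambda x)={\rm const}\int e^{-i\lambda t}\,d\mathfrak m(t)+O(\lambda^{-\infty}).$$

Here $\mathfrak m$ is the image, under $t=q\cdot x$, of a smooth nonnegative density on the manifold where all $f_a=0$. This density is positive at $u_0$.

On that manifold, momentum conservation and the reversed Schwarz inequality give the familiar extremal property$^{11}$

$$q\cdot x=\sum_{\rm long}\Sigma_{sj}\cdot({\rm piece})+\sum_ik_i\cdot y_i\ \ge\ S',$$

with equality at $u_0$. So $\mathfrak m$ vanishes below $S'$, while the mass it gives to $[S',S'+\eta]$ is bounded below by a power of $\eta$. It therefore has no smooth density near $S'$.

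But (8), together with its complex conjugate for negative $\lambda$, would make $\mathfrak m$ smooth except at $t=S(x)>S'$. Hence (8) fails at $x$. ∎

## Appendix A. Boundary values and integration by parts

Let $f_1,\dots,f_m$ be real polynomials in $u$, depending smoothly on parameters. Suppose $\partial_\xi f_a\ge c>0$ on a neighbourhood of the support of a test function $\phi$, for a constant vector $\xi$. Let $R$ be a rational function whose denominator is a product of powers of the $f_a$. Then:

1. As $\eta\downarrow0$, $R(u+i\eta\xi)$ has a distributional limit $[R]_\xi$. It is smooth in the parameters, and is the same for all $\xi$ that raise the $f_a$ occurring in the denominator.
2. If also $\partial_\xi\psi\ge c$ for a real smooth function $\psi$, then $\int\phi\,e^{iT\psi}[R]_\xi\,du$ is smooth for $T\ge0$. It decreases rapidly as $T\to\infty$, with all derivatives in $T$ and in the parameters.

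To see this, write each factor as $(f+i0)^{-1}=-i\int_0^\infty e^{i\beta f}d\beta$. The total phase $\Theta=T\psi+\sum\beta_af_a$ satisfies

$$\partial_\xi\Theta\ge c\Big(T+\sum\beta_a\Big),$$

and all its derivatives are $O(T+\sum\beta_a)$. Repeated integration by parts with $(i\partial_\xi\Theta)^{-1}\partial_\xi$ gains any inverse power of $T+\sum\beta_a$. Differentiation in $T$ or in the parameters costs only a fixed power. This gives statement 2 and the smoothness in statement 1.

For $T=0$ the same estimates hold at $u+i\eta\xi$, uniformly in small $\eta$, because $\operatorname{Im}f_a>0$ there. The limit is the oscillatory integral with real phase, which does not refer to $\xi$.

## Appendix B. The radial integrals

Let $\mathcal A(r,T)$ be smooth on the closed domain (4) times $[0,\infty)$, and rapidly decreasing in $T$ with all derivatives. For integers $e_\ell$, put

$$J(\epsilon,\lambda)=\int\mathcal A(r,\lambda r_1\cdots r_b)\prod_\ell r_\ell^{e_\ell+\epsilon-1}dr_\ell .$$

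The Mellin transform $\tilde{\mathcal A}(r,u)=\int_0^\infty\mathcal A\,T^{u-1}dT$ has at most simple poles, at $u=0,-1,\dots$. It decreases rapidly in vertical strips, with all $r$ derivatives. For large $\operatorname{Re}\epsilon$, Mellin inversion gives

$$J=\frac1{2\pi i}\int du\,\lambda^{-u-\epsilon}\int\tilde{\mathcal A}(r,u+\epsilon)\prod_{\ell\le b}r_\ell^{e_\ell-u-1}\prod_{\ell>b}r_\ell^{e_\ell+\epsilon-1}\,dr,$$

along a vertical line with $-\operatorname{Re}\epsilon<\operatorname{Re}u<\min e_\ell$.

Taylor expansion at $r_\ell=0$ continues each $r_\ell$ integral meromorphically. For $\ell\le b$ it produces simple poles at the integers $u\ge e_\ell$. For $\ell>b$ it produces at most a simple pole at $\epsilon=0$.

Move the contour to $\operatorname{Re}u=M_0+\frac12$, with $M_0$ a large integer. The residue at $u=M$ has the form

$$\lambda^{-M-\epsilon}\sum_{N<b}h_N(\epsilon)\log^N\lambda .$$

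The coefficient $h_N$ involves at most $b-1-N$ derivatives of $\tilde{\mathcal A}$ in $u$. Its pole at $\epsilon=0$ therefore has order at most $(b-N)+(n-b)=n-N$. So the constant Laurent coefficient of the residue is $\lambda^{-M}$ times a polynomial in $\log\lambda$ of degree at most $n$.

The remaining integral is meromorphic for $\operatorname{Re}\epsilon>-1$. On the circle $|\epsilon|=\frac14$ it is $O(\lambda^{-M_0-1/4})$, and by Cauchy's formula so is its constant Laurent coefficient. All these estimates hold with derivatives in any parameters on which $\mathcal A$ depends smoothly.

If every $e_\ell\ge1$, there is no pole at $\epsilon=0$. The power of $\log\lambda$ multiplying $\lambda^{-M}$ is then less than the number of indices $\ell$ with $e_\ell\le M$.
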